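\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A Short Proof that Network Error Correction\\ Is as Hard as Multiple-Unicast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Ho, Langberg and Kliewer reduced $k$-unicast network coding to communication between one source and one terminal against an adversary who may corrupt one edge from a prescribed set. We give a short proof of their reduction, for both zero error and vanishing error. It consists of a pigeonhole count on two cuts and the substitution of one symbol. The proof yields the exact equivalence later obtained by Huang, Langberg and Kliewer. It turns an error correction code with error probability $\epsilon$ into a $k$-unicast code of the same length with error probability at most $3\epsilon$, in place of their $6k\epsilon$.
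\end{abstract}

\section{Introduction}
In network error correction, a source must deliver a message across a network while an adversary overwrites the signals on some of the edges. When all edges have the same capacity and any set of edges of a given size may be attacked, the best rate is determined by the minimum cut, as shown by Yeung and Cai \cite{YC,CY}.

The picture changes once this symmetry is lost. Linear codes can be suboptimal when capacities are unequal \cite{Kim} or when the adversary controls nodes \cite{Kosut}. If only some edges are vulnerable, even small networks require individual analysis \cite{BKR,HKKR}. Huang, Ho, Langberg and Kliewer \cite{HHLK} gave a reason for the difficulty. From any $k$-unicast problem $\mathcal{I}$ they built a single-source single-sink error correction problem $\mathcal{I}_c$, such that rate $k$ is feasible with zero error in $\mathcal{I}_c$ exactly when unit rate is feasible with zero error in $\mathcal{I}$. For vanishing error, they showed that unit rate in $\mathcal{I}$ gives rate $k$ in $\mathcal{I}_c$, and used entropy estimates and the channel coding theorem to show that rate $k$ in $\mathcal{I}_c$ gives every rate below one in $\mathcal{I}$.

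The closest work to ours is that of Huang, Langberg and Kliewer \cite{HLK}, who simplified the argument and strengthened the result to an equivalence; see also the journal paper \cite{HHLK18}. The proof in \cite{HLK} decodes each session by composing two maximum-likelihood estimators. Four lemmas bound their errors, using an iterative deletion of pairs of messages and a division of symbols into frequent and infrequent ones. A union bound over the sessions then turns error probability $\epsilon$ in $\mathcal{I}_c$ into $6k\epsilon$ in $\mathcal{I}$.

In this paper we prove the equivalence without estimators. The network of $\mathcal{I}_c$ has two cuts, each of which can carry exactly as many words as there are messages. Almost every message is therefore produced at the terminal by only one word on each cut. We discard the other messages at the outset, once for all sessions. On those that remain, substituting one symbol shows that the signal leaving each unicast terminal determines the symbol fed to its source.

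Several ingredients come from earlier work. The construction, the majority scheme for the easy direction, the confusion of two messages by errors on parallel edges, and the replacement of one coordinate of a codeword all appear in \cite{HHLK}. Unused words on the cuts are counted in \cite{HHLK,HLK}, and the explicit reuse of the inner code with new decoders is from \cite{HLK}. Our contribution is the choice of messages to keep. It makes the relations between the signals exact, and it lets the substitution work even when the resulting word is not a codeword. No earlier result is used in the proofs.

Section II fixes the models. Section III gives the construction and the substitution argument, which settles the zero error case. Section IV adds the count needed for vanishing error, and Section V concludes.

\section{Models}
We use the models of \cite{HHLK}, and write $[x]=\{1,\dots,\lceil x\rceil\}$. A network is a directed graph whose edges $e$ have capacities $c_e$. The \emph{inputs} of a node are the signals on its incoming edges and any messages originating there. A code of length $n$ assigns to each edge $e$ a function $\phi_e$ from the inputs of its tail to $[2^{nc_e}]$, and to each terminal a decoding function of its inputs. It is understood that these functions determine all signals, as they do in any acyclic network.

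\subsection{Multiple-unicast Network Coding}
An instance $\mathcal{I}$ consists of a network $\mathcal{N}$ with error-free edges and $k$ source-terminal pairs $(s_i,t_i)$. At rate $R$, source $s_i$ holds a message $M_i$, and the messages are independent and uniform on $[2^{nR}]$. A code is \emph{correct} on a tuple of messages if every $t_i$ outputs the message of $s_i$ when that tuple is sent. Its error probability is the fraction of tuples on which it is not correct.

\subsection{Single-Source Single-Sink Network Error Correction}
An instance $\mathcal{I}_c=(\mathcal{G},s,t,\mathcal{A})$ consists of a network, a source, a terminal and a collection $\mathcal{A}$ of sets of edges. At rate $R$, the source holds a message uniform on $[2^{nR}]$. The adversary may do nothing, or may choose a set in $\mathcal{A}$ and change the signals delivered by its edges arbitrarily. A message $m$ is \emph{good} if, when $m$ is sent, $t$ outputs $m$ whatever the adversary does. The error probability of a code is the fraction of messages that are not good.

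In either problem, rate $R$ is \emph{feasible with zero error} if some rate-$R$ code has error probability zero. It is \emph{feasible} if there are rate-$R$ codes with arbitrarily small error probability. It is \emph{asymptotically feasible} if $(1-\delta)R$ is feasible for all $0<\delta<1$.

\section{The Reduction: Zero Error Case}
Given $\mathcal{I}$, the instance $\mathcal{I}_c$ of \cite{HHLK} is built as in Figure~\ref{fig}. Add to $\mathcal{N}$ a source $s$, a terminal $t$ and, for each $i\in[k]$, two nodes $A_i,B_i$ and six edges of unit capacity:
\begin{align*}
a_i&: s\to A_i, & x_i,y_i&: A_i\to B_i, & b_i&: B_i\to t,\\
z_i&: A_i\to s_i, & z'_i&: t_i\to B_i.
\end{align*}
The adversary may corrupt at most one edge, which can be any edge other than $a_1,\dots,a_k,b_1,\dots,b_k$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  v/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
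\node[v] (s) at (0,0) {$s$};
\node[v] (A) at (1.6,0) {$A_i$};
\node[v] (B) at (5.4,0) {$B_i$};
\node[v] (t) at (7,0) {$t$};
\node[v] (si) at (2.4,-1.6) {$s_i$};
\node[v] (ti) at (4.6,-1.6) {$t_i$};
\draw[dashed,rounded corners] (1.85,-2.1) rectangle (5.15,-1.1);
\node at (3.5,-1.6) {$\mathcal{N}$};
\draw[->] (s) -- node[above] {$a_i$} (A);
\draw[->] (A) to[bend left=15] node[above] {$x_i$} (B);
\draw[->] (A) to[bend right=15] node[below] {$y_i$} (B);
\draw[->] (A) -- node[left] {$z_i$} (si);
\draw[->] (ti) -- node[right] {$z'_i$} (B);
\draw[->] (B) -- node[above] {$b_i$} (t);
\end{tikzpicture}
\caption{The $i$-th branch of $\mathcal{I}_c$. The $k$ branches share $s$, $t$ and $\mathcal{N}$.}
\label{fig}
\end{figure}

\begin{theorem}[\cite{HHLK}]\label{thm:zero}
Rate $k$ is feasible with zero error in $\mathcal{I}_c$ if and only if unit rate is feasible with zero error in $\mathcal{I}$.
\end{theorem}

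We begin with a lemma that serves both error models. Fix a code of length $n$ and rate $k$ for $\mathcal{I}_c$, and let $Q=[2^n]$. Write $e(m)$ for the signal on edge $e$ when $m$ is sent and no error occurs. Put $\bm{a}(m)=(a_1(m),\dots,a_k(m))$, and define $\bm{b}(m)$ likewise. The code gives two maps $T_a,T_b:Q^k\to[2^{kn}]$:
\begin{itemize}
\item $T_a(\bm{u})$ is the output of $t$ when the word $\bm{u}$ is placed on $a_1,\dots,a_k$ and no error occurs;
\item $T_b(\bm{u})$ is the output of $t$ when the word $\bm{u}$ is placed on $b_1,\dots,b_k$.
\end{itemize}
Both maps are defined on all of $Q^k$, including words that no message generates. Every good message $m$ satisfies
\begin{equation}\label{eq:good}
T_a(\bm{a}(m))=T_b(\bm{b}(m))=m.
\end{equation}
Call $m$ \emph{clean} if it is good, $\bm{a}(m)$ is its only preimage under $T_a$, and $\bm{b}(m)$ is its only preimage under $T_b$.

\begin{lemma}\label{lem:decode}
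If there are $K$ clean messages, then $\mathcal{I}$ has a unit rate code of length $n$ that is correct on at least $K$ tuples.
\end{lemma}

\begin{proof}
\textbf{Step 1: Two inputs of $B_i$ fix its output.} For every clean $m$ and every $i$, we claim:
\begin{quote}
$(*)$\quad $\phi_{b_i}$ takes the value $b_i(m)$ on every triple that agrees with $(x_i(m),y_i(m),z'_i(m))$ in at least two positions.
\end{quote}
Indeed, when $m$ is sent, the adversary can deliver any such triple to $B_i$. The terminal still outputs $m$, so it must have received $\bm{b}(m)$, the only preimage of $m$ under $T_b$.

\smallskip
\noindent\textbf{Step 2: $z'_i$ determines $a_i$.} Let $m,m'$ be clean with $z'_i(m)=z'_i(m')$. On the triple $(x_i(m),y_i(m'),z'_i(m))$, property $(*)$ applies to both $m$ and $m'$. Hence $b_i(m)=b_i(m')$.

Let $\bm{u}$ be $\bm{a}(m)$ with its $i$-th symbol replaced by $a_i(m')$. Place $\bm{u}$ on $a_1,\dots,a_k$ and run the network without errors. For every $j$, the signals on $x_j,y_j$ depend only on the signal on $a_j$. So $B_j$ receives $x_j(m),y_j(m)$ for $j\ne i$, and $B_i$ receives $x_i(m'),y_i(m')$. By $(*)$, whatever comes out of $\mathcal{N}$, node $B_j$ sends $b_j(m)$ for $j\ne i$, and $B_i$ sends $b_i(m')=b_i(m)$. The terminal receives $\bm{b}(m)$, so $T_a(\bm{u})=m$. As $m$ is clean, $\bm{u}=\bm{a}(m)$, that is, $a_i(m')=a_i(m)$.

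\smallskip
\noindent\textbf{Step 3: Read off a code for $\mathcal{I}$.} By Step 2, there are functions $d_i:Q\to Q$ with $d_i(z'_i(m))=a_i(m)$ for all clean $m$. Keep the encoding functions of the edges of $\mathcal{N}$. Let $s_i$ use $\phi_{z_i}(M_i)$ in place of the signal on $z_i$, and let $t_i$ evaluate $\phi_{z'_i}$ and apply $d_i$ to the result. If $(M_1,\dots,M_k)=\bm{a}(m)$ with $m$ clean, each $t_i$ outputs $d_i(z'_i(m))=M_i$. These $K$ tuples are distinct by \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
``$\Rightarrow$'' If every message is good, then by \eqref{eq:good} the maps $T_a,T_b$ are surjections between sets of size $2^{kn}$, and hence bijections. Every message is then clean, and Lemma~\ref{lem:decode} gives a code that is correct on all tuples.

``$\Leftarrow$'' Take any unit rate code of length $n$ for $\mathcal{I}$, and regard the message of $\mathcal{I}_c$ as a tuple $(m_1,\dots,m_k)\in Q^k$. Send $m_i$ on $a_i,x_i,y_i,z_i$, run the given code on $\mathcal{N}$, and send the output of $t_i$ on $z'_i$. Node $B_i$ forwards the majority of its three inputs (a fixed symbol if there is none), and $t$ outputs the word it receives.

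Suppose the given code is correct on $(m_1,\dots,m_k)$. Without errors, all three inputs of $B_i$ equal $m_i$. An error on some $x_j$ or $y_j$ changes only that input of $B_j$, and any other allowed error leaves all the $x_j,y_j$ intact. So each $B_i$ forwards $m_i$, and the message is good. In particular, a zero-error code for $\mathcal{I}$ gives a zero-error code for $\mathcal{I}_c$.
\end{proof}

\noindent\emph{Remark.} In \cite[Theorem 1]{HHLK} the condition on $\mathcal{I}_c$ is phrased as having zero-error capacity $k$. The proof and the conclusion of that paper take this to mean that the min-cut value $k$ is attained, as do \cite[Corollary 1]{HLK} and Theorem~\ref{thm:zero} above. The statement is false if the capacity may be an unattained supremum, by the following example from \cite[Theorem 2]{HLK}.

Let $k\ge2$, and let $\mathcal{N}$ consist of the unit edges $s_i\to C$, $C\to D$ and $D\to t_i$. All sessions share one edge, so unit rate is not feasible. In $\mathcal{I}_c$, send a piece $m_i$ of $n-1$ bits on $a_i,x_i,y_i,z_i$, and let $\mathcal{N}$ deliver the XOR of all pieces on every $z'_i$. Node $B_i$ forwards the piece on $x_i$ if it matches the one on $y_i$. Otherwise it forwards the XOR, and its spare bit tells $t$ which case occurred. A mismatch means that the single error is on $x_i$ or $y_i$, so the XOR and the other pieces are intact and $t$ recovers $m_i$. Thus rate $k(1-1/n)$ is feasible with zero error for every $n$.

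\section{The Reduction: Vanishing Error Case}
The next theorem contains both \cite[Theorem 2]{HHLK} and its strengthening \cite[Theorem 1]{HLK}.

\begin{theorem}\label{thm:vanish}
Let $\mathcal{I}_c$ be built from $\mathcal{I}$ as above, and let $\epsilon\ge0$.
\begin{enumerate}
\item[(i)] A rate-$k$ code for $\mathcal{I}_c$ with error probability at most $\epsilon$ yields a unit rate code for $\mathcal{I}$ of the same length with error probability at most $3\epsilon$.
\item[(ii)] A unit rate code for $\mathcal{I}$ with error probability at most $\epsilon$ yields a rate-$k$ code for $\mathcal{I}_c$ of the same length with error probability at most $\epsilon$.
\end{enumerate}
Hence rate $k$ is feasible in $\mathcal{I}_c$ if and only if unit rate is feasible in $\mathcal{I}$. In that case, unit rate is also asymptotically feasible in $\mathcal{I}$.
\end{theorem}

What remains is to count the clean messages.

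\begin{lemma}\label{lem:count}
A code for $\mathcal{I}_c$ of length $n$, rate $k$ and error probability at most $\epsilon$ has at least $(1-3\epsilon)2^{kn}$ clean messages.
\end{lemma}

\begin{proof}
Let $G\ge(1-\epsilon)2^{kn}$ be the number of good messages, and let $T$ be either $T_a$ or $T_b$. By \eqref{eq:good}, every good message has a preimage under $T$. If $L$ of them have more than one, then
\[
G+L\le|Q^k|=2^{kn},
\]
so $L\le\epsilon2^{kn}$. Discarding these messages for both maps leaves at least $G-2\epsilon2^{kn}\ge(1-3\epsilon)2^{kn}$ messages, all of them clean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
``$\Rightarrow$'' Lemmas \ref{lem:decode} and \ref{lem:count} give (i).

``$\Leftarrow$'' In the majority scheme from the proof of Theorem~\ref{thm:zero}, a message is good whenever the code for $\mathcal{I}$ is correct on it. This gives (ii).

For the last assertion, take a unit rate code for $\mathcal{I}$ and $0<\delta<1$. Restrict the $k$ sources to independent, uniformly random subsets of $Q$ of size $\lceil 2^{(1-\delta)n}\rceil$. A uniform element of such a subset is uniform on $Q$, so the expected error probability equals that of the original code. Some choice of subsets therefore gives a code of rate $1-\delta$ whose error probability is no larger.
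\end{proof}

\section{Conclusion}
The reduction of \cite{HHLK} rests on two facts. At rate $k$, all but a $3\epsilon$ fraction of the messages are good and have a unique preimage on both protected cuts. On these messages, $z'_i$ determines $a_i$. The argument treats $\mathcal{N}$ as a black box, preserves the code length, and loses a factor in error probability that does not depend on $k$.

Lemma~\ref{lem:decode} uses errors only on the edges $x_i,y_i,z'_i$. Both theorems therefore remain true if any of the edges $z_i$, or any edges of $\mathcal{N}$, are also protected from the adversary.

\end{document}
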